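# A short proof of the Austern–Syrgkanis bootstrap theorem, and the sharp stability exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austern and Syrgkanis showed that the bootstrap law of a stable statistic is close to its law on a fresh sample recentred at the empirical mean. We give a self-contained proof of their quantitative theorem in about one page. Apart from Hölder's inequality, its only probabilistic estimate is the birthday bound. Keeping one more Taylor term removes a term from their bound and weakens their condition on first derivatives from $o(n^{-1/3})$ to $o(n^{-1/4})$. The exponent $1/4$ is sharp.

## 1. The theorem and what is new

### Setting

Let $X=(X_1,\dots,X_n)$ be i.i.d. in $\mathbb R^d$, with mean $\mu$, sample mean $\bar X$, and $M_k:=2\|X_{1,k}\|_{12}<\infty$ for $k\le d$. Here $\|\cdot\|_p$ is the $L_p$ norm, and $\mathbb E_X$ will denote expectation given $X$.

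Let $Z_1,\dots,Z_n$ be drawn uniformly with replacement from the data. Let $Y$ be a copy of $X$ independent of $(X,Z)$, and put $\tilde Y_i=Y_i-\mu+\bar X$.

Let $g:(\mathbb R^d)^n\to\mathbb R$ be measurable and let $f$ be a $C^3$ function on the same space. The dimension, the law of $X_1$, and the functions $f,g$ may all depend on $n$. Set
$$\varepsilon=\|g(Z)-f(Z)\|_1+\|g(\tilde Y)-f(\tilde Y)\|_1 .$$
Write $U_i=Z_i-\bar X$ and $V_i=\tilde Y_i-\bar X=Y_i-\mu$, and let
$$F_i(u)=f(\tilde Y_1,\dots,\tilde Y_{i-1},\,\bar X+u,\,Z_{i+1},\dots,Z_n),\qquad u\in\mathbb R^d .$$
The stability of $f$ is measured by
$$
\begin{aligned}
a&=\sum_k M_k\max_i\|\partial_kF_i(0)\|_{12},\\
b&=\sum_{k,l}M_kM_l\max_i\|\partial_{kl}F_i(0)\|_{12},\\
c&=\sum_{k,l,m}M_kM_lM_m\max_i\Big\|\sup_{u\in[0,U_i]\cup[0,V_i]}|\partial_{klm}F_i(u)|\Big\|_{12},
\end{aligned}
$$
where $[0,u]$ is a line segment. The quantities $R_{n,1},R_{n,2},R_{n,3}$ of [1] are
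$$R_1=n^{1/3}a,\qquad R_2=\sqrt n\,b,\qquad R_3=nc .$$
The displayed definition of the third quantity in [1] contains two misprints. We use the form that the proof in [1] uses, and the Appendix shows that both corrections are necessary.

Finally, let $\mathcal F_q=\{h\in C^q(\mathbb R):\|h^{(j)}\|_\infty\le1\text{ for }1\le j\le q\}$ and
$$D_q(g)=\mathbb E\sup_{h\in\mathcal F_q}\big|\mathbb E_X[h(g(Z))-h(g(\tilde Y))]\big| .$$
Then $D_3\le D_2\le D_1$. In the notation of [1], $D_3(g)=\|d_{\mathcal F}(g(Z),g(\tilde Y)\mid X)\|_{L_1}$. The quantity $D_1(g)$ is the expected Wasserstein-1 distance between the two conditional laws.

**Theorem 1** (Austern and Syrgkanis [1, Theorem 1]). *Suppose that $\varepsilon,R_1,R_2,R_3\to0$ as $n\to\infty$. Then there is a constant $K$ independent of $n$ such that*
$$D_3(g)\le\varepsilon+K\big(R_1^2\max\{n^{-1/6},R_1\}+R_2+R_3\big)\longrightarrow0. \tag{1}$$

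### Previous work

The only proof of Theorem 1 that I know is that of its authors [1, Appendix C]; see also the conference version [2]. It uses Lindeberg's replacement method in the form developed by Chatterjee [3], and takes seven lemmas. Each replacement is split into three error terms, which are estimated separately. Two of them are split again into a Taylor error, a sampling error and a centring error. Huang [6] has since extended this type of conditional approximation to other random transformations of the data, by matching means and variances.

Theorem 1 does not follow by applying the general Lindeberg bound [3, Theorem 1.1] to $h\circ f$. That bound needs uniformly bounded derivatives. Moreover, the third derivative of $h\circ f$ contains $3h''\,\partial f\,\partial^2f$. This contributes a term of order $nab=n^{1/6}R_1R_2$, which need not tend to zero.

### What is new

The main contribution is the proof in Section 2. It keeps the Lindeberg path, in terms of which the hypotheses are stated. It replaces the error analysis of [1] by two observations.

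1. **One collision count controls the sampling and centring errors together.** A centred sample moment is an average over tuples of indices, and tuples with no repeated index are exactly unbiased. This treats all the required degrees at once, and no estimate of $\bar X-\mu$ is needed.
2. **The Taylor remainder of $f$ can be discarded before $h$ is expanded**, because $h$ is Lipschitz. The remainder is then never squared, cubed or multiplied by another term. What is left is a polynomial, to which the first observation applies.

The same argument, taken one order further, gives a stronger theorem.

**Theorem 2.** *For every $n$, with no smallness assumption,*
$$
\begin{aligned}
D_2(g)&\le\varepsilon+18\sqrt n\,a^2+46\sqrt n\,b+\tfrac13nc,\\
D_1(g)&\le\varepsilon+18\,n^{1/4}a+28\sqrt n\,b+\tfrac13nc .
\end{aligned}
$$

Since $\sqrt n\,a^2=n^{-1/6}R_1^2$, the inequality in (1) holds with the absolute constant $K=46$, and its term $R_1^3$ can be deleted. In particular, $a=o(n^{-1/4})$ suffices in place of $a=o(n^{-1/3})$. This cannot be relaxed to $a=O(n^{-1/4})$.

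**Proposition 3.** *There are bounded real observations and statistics $g=f$ with $a=O(n^{-1/4})$ and $\varepsilon=b=c=0$ for which $D_3(g)\not\to0$.*

Counting coincident indices is the classical way to bound the variance of a V-statistic, going back to von Mises [7] and Hoeffding [5]. The idea of gaining an order in Lindeberg's method because the bootstrap nearly matches third moments was used by Deng and Zhang [4] for maxima of sums.

## 2. Proof of Theorem 1

We may assume that $\varepsilon,a,b,c$ are finite. Test functions are 1-Lipschitz, so $D_q(g)\le\varepsilon+D_q(f)$.

Rescaling the coordinates of $\mathbb R^d$, and $f$ accordingly, does not change $a,b,c$. Coordinates with $M_k=0$ can be deleted. So assume that every $M_k=1$. Then each coordinate of $U_i$, of $V_i$ and of $X_i-X_j$ has $L_{12}$ norm at most $1$.

Let $\nu$ be the law of $X_1-\mu$. For a possibly random function $\varphi$ on $\mathbb R^d$, put
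$$\Delta\varphi=\frac1n\sum_{j=1}^n\varphi(X_j-\bar X)-\int\varphi\,d\nu .$$

**Lemma.** *Let $Q=\sum_w q_w w$ be a polynomial of degree at most $6$, written as a sum over monomials $w$. Its coefficients may be random and may depend on $X$ in any way. Then*
$$\mathbb E|\Delta Q|\le\frac{20}{\sqrt n}\sum_{\deg w\ge2}\|q_w\|_2 .$$

*Proof.* We have $\Delta w=0$ when $\deg w\le1$. By Cauchy–Schwarz, it therefore suffices to show that $\|\Delta w\|_2\le20/\sqrt n$ for $w(u)=u_{k_1}\cdots u_{k_r}$ with $r\le6$.

Observe that $\Delta w$ is the average, over all $J=(j_0,\dots,j_r)\in\{1,\dots,n\}^{r+1}$, of
$$T_J=\prod_{l=1}^r\big(X_{j_0,k_l}-X_{j_l,k_l}\big)-\int w\,d\nu .$$
So $\mathbb E(\Delta w)^2$ is the average of $\mathbb E[T_JT_{J'}]$ over all pairs $(J,J')$.

If the $2r+2$ indices in $J$ and $J'$ are distinct, then $T_J$ and $T_{J'}$ are independent, and $\mathbb ET_J=0$ (condition on $X_{j_0}$). Such pairs contribute nothing. By the union bound, the remaining pairs form a fraction at most $\binom{14}{2}/n=91/n$ of all pairs. Hölder's inequality gives $\|T_J\|_2\le2$ for every $J$. Hence $\mathbb E(\Delta w)^2\le364/n$. ∎

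**Replacement.** We have $F_1(U_1)=f(Z)$, $F_i(V_i)=F_{i+1}(U_{i+1})$ and $F_n(V_n)=f(\tilde Y)$. Therefore
$$h(f(Z))-h(f(\tilde Y))=\sum_{i=1}^n\big[h(F_i(U_i))-h(F_i(V_i))\big]. \tag{2}$$

Fix $i$ and write $F_i=t+P+\rho$, where
$$t=F_i(0),\qquad P(u)=\sum_k\partial_kF_i(0)\,u_k+\frac12\sum_{k,l}\partial_{kl}F_i(0)\,u_ku_l .$$
The $L_{12}$ norms of the coefficients of $P$ sum to at most $s:=a+b$, and those of its quadratic part sum to at most $b/2$. Hölder's inequality, with Taylor's formula for $\rho$, gives
$$\|P(W)\|_4\le s,\qquad \mathbb E|\rho(W)|\le c/6\qquad(W=U_i\text{ or }V_i). \tag{3}$$
By Hölder again, for $j\le3$ the $L_2$ norms of the coefficients of $P^j$ sum to at most $s^j$. So the Lemma gives
$$\mathbb E|\Delta P|\le\frac{10\,b}{\sqrt n},\qquad \mathbb E|\Delta(P^j)|\le\frac{20\,s^j}{\sqrt n}\qquad(j=2,3). \tag{4}$$

**Expansion.** Let $h\in\mathcal F_3$. First drop $\rho$, using $|h'|\le1$, and then expand $h$ at $t$. This gives, pointwise in $u$,
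$$\Big|h(F_i)-h(t)-h'(t)P-\tfrac12h''(t)P^2\Big|\le e:=|\rho|+\tfrac16|P|^3 .$$

Condition on $X$, $(\tilde Y_j)_{j<i}$ and $(Z_j)_{j>i}$. Then $t$ and $P$ are fixed, $U_i$ is uniform on the points $X_j-\bar X$, and $V_i$ has law $\nu$. So $P(U_i)^j-P(V_i)^j$ has conditional mean $\Delta(P^j)$. Consequently
$$\big|\mathbb E_X[h(F_i(U_i))-h(F_i(V_i))]\big|\le\mathbb E_X\Big[|\Delta P|+\tfrac12|\Delta(P^2)|+e(U_i)+e(V_i)\Big]. \tag{5}$$

The right side does not involve $h$. Sum over $i$, take the supremum over $h$, and take expectations. By (2), (3) and (4),
$$D_3(f)\le10\sqrt n\,(b+s^2)+\tfrac13n\,(s^3+c).$$
Finally, $\sqrt n\,s^2\le2n^{-1/6}R_1^2+2R_2^2$ and $ns^3\le4R_1^3+4R_2^3$. Since $R_2\to0$, its finite values are bounded by some $B$. So (1) holds with $K=22(1+B)^2$. ∎

This completes the proof of the theorem of [1]. The next two sections concern only the strengthening.

## 3. One more Taylor term: proof of Theorem 2

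Keep the notation of Section 2. Let $q\in\{1,2\}$, $h\in\mathcal F_q$ and $\sigma>n^{1/4}s$. Put $h_\sigma(x)=\mathbb Eh(x+\sigma N)$, where $N$ is standard normal. Then $\|h_\sigma'\|_\infty\le1$ and $\|h-h_\sigma\|_\infty\le\sigma^q$, where for $q=2$ we use $\mathbb EN=0$.

For $j\ge2$, Gaussian integration by parts gives
$$h_\sigma^{(j)}(x)=\sigma^{q-j}\,\mathbb E\big[h^{(q)}(x+\sigma N)H_{j-q}(N)\big],$$
where the Hermite polynomials satisfy $\mathbb EH_k(N)^2=k!$. Hence
$$\frac{\|h_\sigma^{(j)}\|_\infty}{j!}\le\frac{\sqrt{(j-1)!}}{j!}\,\sigma^{q-j}\le2^{1-j}\sigma^{q-j}\qquad(j=2,3,4).$$

Repeat the derivation of (5) for $h_\sigma$, now keeping the cubic term. The expression in brackets on the right of (5) becomes
$$|\Delta P|+\frac{\sigma^{q-2}}2|\Delta(P^2)|+\frac{\sigma^{q-3}}4|\Delta(P^3)|+\sum_{W=U_i,V_i}\Big(|\rho(W)|+\frac{\sigma^{q-4}}8P(W)^4\Big).$$
Apply (2), (3) and (4), and add $2\sigma^q$ for replacing $h$ by $h_\sigma$:
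$$D_q(f)\le10\sqrt n\,b+\frac{nc}3+\sigma^q\Big(2+10\sqrt n\,\frac{s^2}{\sigma^2}+5\sqrt n\,\frac{s^3}{\sigma^3}+\frac n4\,\frac{s^4}{\sigma^4}\Big).$$
The last bracket is at most $18$. Letting $\sigma\downarrow n^{1/4}s$ gives
$$D_q(f)\le10\sqrt n\,b+\tfrac13nc+18\,(n^{1/4}s)^q\qquad(q=1,2).$$

For $q=1$ this implies the stated bound, since $n^{1/4}s\le n^{1/4}a+\sqrt n\,b$.

For $q=2$, the inequality $D_2\le D_1$ lets us replace $(n^{1/4}s)^2$ by $\psi(n^{1/4}s)$, where $\psi(x)=\min(x,x^2)$. The function $\psi$ is 2-Lipschitz on $[0,\infty)$, so $\psi(n^{1/4}s)\le\sqrt n\,a^2+2\sqrt n\,b$. This gives the stated bound on $D_2$. ∎

## 4. Sharpness: proof of Proposition 3

Let $X_1$ be uniform on $[-\sqrt3,\sqrt3]$, so that it has mean $0$ and variance $1$. With $\eta=n^{-1/4}$ and $\mathrm i=\sqrt{-1}$, put
$$\gamma(x)=\frac{1+\mathrm i\eta x}{\sqrt{1+\eta^2}},\qquad G(x)=\prod_{j=1}^n\gamma(x_j),\qquad g=f=\operatorname{Re}G .$$
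The function $f$ is affine in each variable, so $\varepsilon=b=c=0$.

Let $\xi$ stand for either $Z$ or $\tilde Y$. Given $X$, its coordinates are i.i.d., bounded by $2\sqrt3$, and have mean $\bar X$. Put $v_\xi=\mathbb E_X\xi_1^2$ and $S_\xi=\sqrt n\,(v_\xi-1)$. Explicitly,
$$S_Z=\frac1{\sqrt n}\sum_j(X_j^2-1),\qquad S_{\tilde Y}=\sqrt n\,\bar X^2\le\sqrt{3n}\,|\bar X| .$$
Thus $S_Z$ converges in law to a nondegenerate normal variable $S$, and $S_{\tilde Y}\to0$ in probability. By Hoeffding's inequality, $\sup_n\mathbb Ee^{\lambda|S_\xi|}<\infty$ for every $\lambda$.

**Moments.** We have
$$|\gamma(x)|^2=1+\frac{\eta^2(x^2-1)}{1+\eta^2}. \tag{6}$$
Raising this to the sixth power gives $\mathbb E_X|\gamma(\xi_1)|^{12}\le1+(6|S_\xi|+C)/n$, with $C$ absolute.

Consider a product of at most $n$ factors $\gamma(Z_j)$ or $\gamma(\tilde Y_j)$ with distinct indices $j$. By conditional independence, its twelfth absolute moment is at most
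$$\mathbb E\exp\big(C+6|S_Z|+6|S_{\tilde Y}|\big)=O(1).$$
Since $|f|\le|G|$ and $|\partial f/\partial x_i|\le\eta\prod_{j\ne i}|\gamma(x_j)|$, we obtain $\|f(\xi)\|_{12}=O(1)$ and $a=O(n^{-1/4})$.

**The conditional second moments differ.** Write $f^2=\frac12|G|^2+\frac12\operatorname{Re}(G^2)$. By (6),
$$\mathbb E_X|G(\xi)|^2=\Big(1+\frac{S_\xi}{n(1+\eta^2)}\Big)^n=e^{S_\xi}+o_P(1).$$
Also
$$\mathbb E_X\,G(\xi)^2=\Big(\frac{1-\eta^2v_\xi+2\mathrm i\eta\bar X}{1+\eta^2}\Big)^n .$$
The numerator has squared modulus $1-\eta^2(2v_\xi-\eta^2v_\xi^2-4\bar X^2)$, which is at most $1$ with probability tending to one. Since $(1+\eta^2)^{-n}\to0$, we get $\mathbb E_XG(\xi)^2=o_P(1)$. Therefore
$$A_n:=\mathbb E_Xf(Z)^2-\mathbb E_Xf(\tilde Y)^2\ \xrightarrow{\ d\ }\ \tfrac12(e^S-1),$$
and the limit is nonzero almost surely.

**Conclusion.** Fix $T>0$. Choose a smooth, compactly supported $\phi$ with $0\le\phi(x)\le x^2$ everywhere and $\phi(x)=x^2$ on $[-T,T]$. Then $\phi/C_T\in\mathcal F_3$ for some constant $C_T$. The bound on twelfth moments gives
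$$\mathbb E|A_n|\le C_T\,D_3(f)+C'\,T^{-10},$$
with $C'$ independent of $n$ and $T$. If $D_3(f)\to0$, then letting $n\to\infty$ and then $T\to\infty$ would give $\mathbb E|A_n|\to0$. This contradicts the limit above. ∎

## Appendix: the definition of $c$

In [1, Section 2.1], the maximum in the third-derivative constant is printed without an absolute value. Its segments are printed with endpoints $\tilde Y_1,Z_1$ rather than $\tilde Y_i,Z_i$. The proof in [1] uses the absolute value and the endpoints of the $i$th replacement, as we do. If either misprint is kept, (1) is false.

To see this, let $n\ge2$, let $X_1$ be uniform on $\{-1,1\}$, and take
$$g(x)=f(x)=-(x_n-1)_+^4\,(x_n-x_1)_+^4 .$$
This function and its derivatives up to order three vanish wherever $x_n\le\max(1,x_1)$. Hence $\varepsilon=a=b=0$, $f(Z)=0$, and $F_i\equiv0$ for $i<n$. Now consider $i=n$.

- With endpoints $\tilde Y_1,Z_1$, the segments stay in the region $x_n\le\max(1,x_1)$, so $c=0$.
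- Without the absolute value, $c=0$ because $F_n'''\le0$ and $F_n'''(0)=0$.

In either case the right side of (1) is zero. But $f(\tilde Y)\le0$ always, and $f(\tilde Y)<0$ on the event $\{\bar X>0,\ Y_1=-1,\ Y_n=1\}$, which has positive probability. Taking $h(x)=x$ shows that $D_3(g)>0$.
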